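\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\g{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\pa{\partial}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Odd contact Lie superalgebras]{Gelfand--Fuks cohomology of the odd contact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B56, 17B65, 17B66}
\keywords{Gelfand--Fuks cohomology, odd contact Lie superalgebra, Duflo--Serganova functor.}

\begin{abstract}
In this paper, the continuous cohomology with trivial coefficients of the odd contact Lie superalgebra $KO(n|n+1)$ is determined for every $n\ge 1$. It is proved to be the cohomology of the sphere $S^{2n+1}$. The same answer is obtained for the simple subalgebra $SKO(n|n+1;\beta)$, for every $n\ge 2$ and every complex number $\beta$ which is not rational. The condition on $\beta$ cannot be dropped: if $n$ is even and $\beta$ is a negative rational number with $n\beta\notin\Z$, then the cohomology is shown to be infinite-dimensional.
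\end{abstract}

\maketitle

\section{Introduction}

The continuous cohomology of the Lie algebra of formal vector fields was computed by Gelfand and Fuks (see \cite{GF}). It is the source of the characteristic classes of foliations, and it is the local ingredient in the cohomology of vector fields on manifolds (cf. \cite{F}). One may ask for the cohomology of the vector fields preserving any given geometric structure. This can be much harder, as the case of Hamiltonian vector fields shows (see \cite{GKF}).

For supermanifolds, the relevant objects are the simple linearly compact Lie superalgebras, whose classification is the subject of the work of Kac \cite{K1,K2}. The study of their cohomology goes back to Fuks and Leites \cite{FL}. For the Lie superalgebra $W(m|n)$ of all formal vector fields in $m$ even and $n$ odd variables, the answer is now complete. Astashkevich and Fuchs \cite{AF} showed in particular that for $m<n$ it is the cohomology of $S^{2n-1}$, and the cases which they left open were settled by Pimenov \cite{P1,P2}.

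Several series in Kac's list have no counterpart among Lie algebras. Two of them are the odd contact (or pericontact) Lie superalgebras $KO(n|n+1)$ and their subalgebras $SKO(n|n+1;\beta)$, which depend on a complex parameter $\beta$. The first member $KO(1|2)$ is isomorphic to $W(1|1)$. Computer calculations in low degrees for some small Lie superalgebras of vector fields were carried out by Kornyak \cite{Ko}. To our knowledge, the cohomology of $KO(n|n+1)$ and of $SKO(n|n+1;\beta)$ has not been determined for any $n\ge 2$.

In this paper, we solve this problem for the whole series $KO$ and for all non-rational members of the series $SKO$. We prove (Theorems \ref{thm-KO} and \ref{thm-SKO}) that if $\g=KO(n|n+1)$ with $n\ge 1$, or $\g=SKO(n|n+1;\beta)$ with $n\ge 2$ and $\beta\in\C\setminus\Q$, then
\begin{align}\label{main}
H^k(\g)=\begin{cases}\C&\text{for }k=0,\ 2n+1,\\ 0&\text{otherwise.}\end{cases}
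\end{align}
We also determine the cohomology ring relative to a torus, and we show that the class of degree $2n+1$ is restricted from $W(n|n+1)$.

For rational $\beta$, our results are partial. Assuming $n\beta\notin\Z$, we determine the part of the cohomology on which the principal grading is at most $1$ (Theorem \ref{thm-weights}). This part is already infinite-dimensional when $n$ is even and $\beta<0$. We also prove (\ref{main}) in a range of degrees depending on $\beta$ (Corollary \ref{cor-rational}). We do not determine the full cohomology for any rational $\beta$.

Let us explain the method. For a Lie algebra of formal vector fields which contains the Euler field, the cohomology is that of a finite-dimensional complex, since a cochain is alternating in the constant vector fields. For a Lie superalgebra, a cochain is polynomial in the odd ones, and this reduction is lost. We invert the corresponding variables one after another. Once the variable dual to an odd element $v$ has been inverted, the leading term of the differential is the transpose of $\ad v$. In our examples, the cohomology of $\ad v$ is zero or one-dimensional, so that each step can be computed. After the last step, all these variables occur with negative exponents, and the grading forces the remaining complex to vanish.

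The ingredients have earlier sources. The cohomology of $\ad v$ is an instance of the functor of Duflo and Serganova \cite{DS}, and localization theorems for this functor were obtained in \cite{SS}. The cone of self-commuting odd elements was used by Gruson \cite{Gr} to study the homology of finite-dimensional Lie superalgebras. Expanding around such an element is the twisting procedure of Costello and Li \cite{CL}. Cochains with negative exponents are an algebraic form of the integral forms and pseudoforms considered in \cite{CCGN,CG}. Our exact sequences are of Grothendieck--Cousin type (cf. \cite{Ke}), and they break up for reasons of parity, as in equivariant Morse theory \cite{AB}.

The plan of the paper is the following. In Section 2, we fix notation for cochains and compare relative with absolute cohomology. In Section 3, we carry out the localization and obtain a criterion for the cohomology to be that of a sphere. Sections 4 and 5 treat $KO(n|n+1)$ and $SKO(n|n+1;\beta)$, respectively.

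Throughout, the ground field is $\C$, and cohomology means continuous cohomology with coefficients in $\C$. We write $\Pi$ for the change of parity, $U^{\vee}$ for the continuous dual of $U$, and $S(U)$ for the free supercommutative algebra on $U$.

\section{Preliminaries}

In this section, we describe the cochain complex of a Lie superalgebra with a weight decomposition. A general reference is \cite{F}. Let $\Gamma$ be a free abelian group of finite rank.

\begin{defi}\label{def-weighted}
{\em A \emph{weighted Lie superalgebra} is a linearly compact Lie superalgebra $\g=\prod_{\mu\in\Gamma}\g_\mu$, where the $\g_\mu$ are finite-dimensional $\Z_2$-graded subspaces, together with a group homomorphism $\Gamma\to(\g_0)^*$, $\mu\mapsto\bar\mu$, such that $\ft:=\g_0$ is purely even and
$$[\g_\mu,\g_\nu]\subset\g_{\mu+\nu},\qquad [h,u]=\bar\mu(h)u\quad\text{for }h\in\ft,\ u\in\g_\mu.$$
We set $r=\dim\ft$ and $\Gamma_0=\{\nu\in\Gamma\mid\bar\nu=0\}$.}
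\end{defi}

Let $\g$ be a weighted Lie superalgebra. Choose a topological basis $\{e_a\}$ of $\Z_2$-homogeneous vectors $e_a\in\g_{\mu_a}$. The complex of continuous cochains is
$$C(\g)=S(\Pi\g^\vee).$$
It is freely generated by the coordinates $z_a$, where $z_a$ has degree $1$ and parity opposite to that of $e_a$. The differential $d$ is the odd derivation for which $dz_a$ is the quadratic polynomial given by the $e_a$-coordinate of the bracket. We assign to $z_a$ the \emph{weight} $\mu_a$. Then $d$ preserves weights, so that
$$H(\g)=\bigoplus_{\nu\in\Gamma}H(\g)_\nu.$$

For $h\in\ft$, let $\iota_h$ be the contraction with $h$. Cartan's formula reads
\begin{align}\label{cartan}
d\iota_h+\iota_hd=-\bar\nu(h)\quad\text{on }C(\g)_\nu.
\end{align}
Consequently,
\begin{align}\label{Gamma0}
H(\g)_\nu=0\quad\text{for }\nu\notin\Gamma_0.
\end{align}

Let $A\subset C(\g)$ be the subalgebra generated by the $z_a$ with $\mu_a\ne0$. It is the common kernel of the operators $\iota_h$. By (\ref{cartan}), $A_\nu$ is a subcomplex for $\nu\in\Gamma_0$. Its cohomology is the weight $\nu$ part $H(\g,\ft)_\nu$ of the relative cohomology.

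View $\lambda\in\ft^*$ as a $1$-cochain of weight $0$, and set $\Omega_\lambda=d\lambda$. As $\ft$ is abelian, $\Omega_\lambda$ lies in $A_0$. The map $\lambda\mapsto\Omega_\lambda$ extends to an algebra homomorphism
$$\C[\ft]\to A_0,\qquad p\mapsto p(\Omega),$$
whose image consists of cocycles. In this way each $A_\nu$ with $\nu\in\Gamma_0$ is a differential graded $\C[\ft]$-module, where linear forms have degree $2$. The induced map $\C[\ft]\to H(\g,\ft)_0$ is called the \emph{characteristic map}.

The following is a standard consequence of the Koszul complex:

\begin{lemm}\label{lem-koszul}
Let $\nu\in\Gamma_0$.

(1) If $H(\g,\ft)_\nu=0$, then $H(\g)_\nu=0$.

(2) Let $\lambda_1,\dots,\lambda_r$ be a basis of $\ft^*$. If $H(\g,\ft)_\nu$ is a free $\C[\lambda_1,\dots,\lambda_{r-1}]$-module on one generator of degree $l$, then $H^k(\g)_\nu$ is one-dimensional for $k=l,l+1$ and is zero otherwise.

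(3) If the characteristic map is surjective and its kernel is generated by a product $e$ of $n+1$ nonzero linear forms, then $H^k(\g)_0$ is one-dimensional for $k=0,2n+1$ and is zero otherwise.
\end{lemm}

\begin{proof}
For a differential graded $\C[\ft]$-module $M$, let $K(M)=\Lambda(\ft^*)\otimes M$ be its Koszul complex. It is obtained by taking successively the cones of the multiplications by $\lambda_1,\dots,\lambda_r$, so $K$ preserves quasi-isomorphisms. We have $C(\g)_\nu=K(A_\nu)$, which gives (1).

In case (2), the first $r-1$ cones yield a complex with one-dimensional cohomology, placed in degree $l$. On this cohomology $\lambda_r$ acts as zero for reasons of degree, and the assertion follows.

In case (3), choose $\psi\in A_0$ of degree $2n+1$ with $d\psi=e(\Omega)$. Let $M$ be the free $\C[\ft]$-module on two generators, which we call $1$ and $\psi$, with $d\psi=e$. The evident map $M\to A_0$ is a quasi-isomorphism. Since the cohomology of $K(\C[\ft])$ is $\C$ in degree $0$, that of $K(M)$ is as claimed.
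\end{proof}

\begin{remark}\label{rem-generator}
{\em In case (3), choose an element $c$ of degree $2n+1$ in $K(\C[\ft])$ with $dc=e$, and let $c(\Omega)$ be its image in $C(\g)_0$. The proof shows that $\psi-c(\Omega)$ represents a nonzero class, for every such choice of $\psi$ and $c$.}
\end{remark}

Finally, let $v\in\g$ be an odd weight vector with $[v,v]=0$. Then $(\ad v)^2=0$. Following \cite{DS}, we consider the superspace
$$DS_v\g=\ker(\ad v)/\operatorname{im}(\ad v),$$
which inherits a weight decomposition.

\section{Localization of the relative complex}

This section contains the main argument. Let $\g$ be a weighted Lie superalgebra, with a basis $\{e_a\}$ as above.

\begin{defi}\label{def-adm}
{\em A sequence $v_0,\dots,v_n$ of odd basis vectors, of weights $\alpha_0,\dots,\alpha_n$, is said to be \emph{admissible} if the following conditions hold:

(A1) For each $i$, we have $[v_i,v_i]=0$ and $\bar\alpha_i\ne0$, and $DS_{v_i}\g$ has no component of weight $0$.

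(A2) $v_j\in[v_i,\g]$ for $j<i$.

(A3) There is a homomorphism $\eta:\Gamma\to\R$ such that
$$\eta(\alpha_0)>\eta(\alpha_1)>\cdots>\eta(\alpha_n)>0,$$
such that $\eta(\mu_a)<\eta(\alpha_n)$ for all other odd basis vectors $e_a$, and such that for each $R\in\R$ there are only finitely many indices $a$ with $\eta(\mu_a)\ge R$.}
\end{defi}

Fix an admissible sequence and a weight $\nu\in\Gamma_0$. Denote by $\gamma_i$ the coordinate dual to $v_i$. It is an even generator of $A$, of degree $1$ and weight $\alpha_i$.

For $I\subset\{0,\dots,n\}$, let $A^I$ be the localization of $A$ at the $\gamma_j$ with $j\in I$. The derivations $d$ and $\iota_h$ extend to the corresponding localization of $C(\g)$, and (\ref{cartan}) remains valid there. Thus $A^I_\nu$ is a complex. Writing $[i]=\{0,\dots,i\}$ and $[-1]=\emptyset$, we set
\begin{align*}
F_i(\nu)&=A^{[i]}_\nu\Big/\sum_{j<i}A^{[i]\setminus\{j\}}_\nu\qquad(0\le i\le n),\\
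G_i(\nu)&=A^{[i-1]}_\nu\Big/\sum_{j<i}A^{[i-1]\setminus\{j\}}_\nu\qquad(0\le i\le n+1).
\end{align*}
Both spaces have bases consisting of monomials of weight $\nu$ in which $\gamma_0,\dots,\gamma_{i-1}$ have negative exponents. In $G_i(\nu)$ all other exponents are nonnegative. In $F_i(\nu)$ the exponent of $\gamma_i$ is an arbitrary integer, and the remaining ones are nonnegative. Hence $G_0(\nu)=A_\nu$, and we have exact sequences of differential graded $\C[\ft]$-modules
\begin{align}\label{ses}
0\to G_i(\nu)\to F_i(\nu)\to G_{i+1}(\nu)\to0\qquad(0\le i\le n).
\end{align}

\begin{lemm}\label{lem-finite}
The complex $F_i(\nu)$ is finite-dimensional in each degree.
\end{lemm}

\begin{proof}
Set $\eta_i=\eta/\eta(\alpha_i)$. The degree of a monomial $\prod z_a^{k_a}$ of weight $\nu$ is
\begin{align}\label{degree}
\sum_ak_a=\eta_i(\nu)+\sum_ak_a\bigl(1-\eta_i(\mu_a)\bigr).
\end{align}
The generator $\gamma_i$ contributes nothing to the last sum. Let $z_a$ be any other even generator. If $z_a=\gamma_j$ with $j<i$, then $k_a<0$ and $1-\eta_i(\mu_a)<0$. Otherwise $k_a\ge0$ and $1-\eta_i(\mu_a)>0$. In both cases the contribution is $|k_a|\cdot|1-\eta_i(\mu_a)|$, with a nonzero second factor. An odd generator has exponent $0$ or $1$.

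By (A3), only finitely many of the numbers $1-\eta_i(\mu_a)$ lie below any given bound. Thus the total contribution of the odd generators is bounded from below, and for a given value of (\ref{degree}) there are finitely many possibilities for the exponents of the generators other than $\gamma_i$. The exponent of $\gamma_i$ is then determined by the weight.
\end{proof}

Define the \emph{order} of a monomial in $F_i(\nu)$ to be the sum of the exponents of all generators other than $\gamma_i$. Filter $F_i(\nu)$ by the spans of the monomials of order at least $s$, for $s\in\Z$. Set
\begin{align}\label{Ni}
\ft_i=\ker\bar\alpha_i,\qquad N_i=\C[\gamma_i,\gamma_i^{-1}]\otimes S\bigl(\Pi(DS_{v_i}\g)^\vee\bigr).
\end{align}
The algebra $N_i$ is graded by degree and by weight, in the same way as $C(\g)$.

The following is the key step:

\begin{prop}\label{prop-gr}
The differential of $F_i(\nu)$ preserves the filtration by order, and
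$$H\bigl(\gr F_i(\nu)\bigr)\simeq\C[\ft_i]\otimes(N_i)_\nu\cdot\theta_i,$$
where $\theta_i$ has degree $i$, and linear forms on $\ft_i$ have degree $2$. For a homogeneous polynomial $p\in\C[\ft]$ of polynomial degree $s$, multiplication by $p(\Omega)$ raises the order by at least $s$. The induced map on $H(\gr F_i(\nu))$ is, up to sign, multiplication by $p|_{\ft_i}$.
\end{prop}

\begin{proof}
Write $v=v_i$ and $\gamma=\gamma_i$. The subspace $\ft+\C v$ is stable under $\ad v$, so $\ad v$ acts on
$$E=\g/(\ft+\C v).$$
The generators of $A$ other than $\gamma$ form a basis of $\Pi E^\vee$.

As $\nu\in\Gamma_0$, in computing $d$ on $F_i(\nu)$ we may omit from each $dz_a$ the terms which contain a generator of weight $0$. No $dz_a$ contains $\gamma^2$, because $[v,v]=0$. A term $\gamma z_b$ of $d\gamma$ has $\mu_b=0$, so it is omitted. It follows that $d$ does not lower the order. Its order-preserving part is the derivation $d_0$ which kills $\gamma$ and acts on $\Pi E^\vee$, up to sign, as $\gamma$ times the transpose of $\ad v$.

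Choose a decomposition $E=B'\oplus B\oplus U$, compatible with weight and parity, such that $\ad v$ maps $B'$ isomorphically onto $B$ and kills $B\oplus U$. Choose homogeneous bases accordingly. By (A3), the odd part of $\g_{\alpha_j}$ is $\C v_j$, so this change of basis only rescales each $\gamma_j$. By (A2), we have $v_j\in B$ for $j<i$.

Since $\gamma$ is invertible, we can take as generators $\gamma$, a basis of $\Pi U^\vee$, and the pairs $z,d_0z$, where $z$ runs through the coordinates on $B$. Thus $\gr F_i(\nu)$ is the weight $\nu$ part of the tensor product of the algebra $\C[\gamma,\gamma^{-1}]\otimes S(\Pi U^\vee)$, with zero differential, and of one complex for each $z$.

If $z\notin\{\gamma_0,\dots,\gamma_{i-1}\}$, this complex is the free supercommutative algebra on $z$ and $d_0z$, and its cohomology is $\C\cdot1$. If $z=\gamma_j$ with $j<i$, it is
$$\gamma_j^{-1}\C[\gamma_j^{-1}]\otimes\Lambda(d_0\gamma_j).$$
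Its cohomology is spanned by $\gamma_j^{-1}d_0\gamma_j$, which has degree $1$ and weight $0$. By the K\"unneth formula, and passage to the direct limit over finite sets of pairs, we get
\begin{align}\label{kunneth}
H\bigl(\gr F_i(\nu)\bigr)=\bigl(\C[\gamma,\gamma^{-1}]\otimes S(\Pi U^\vee)\bigr)_\nu\cdot\theta_i,\qquad
\theta_i=\prod_{j<i}\gamma_j^{-1}d_0\gamma_j.
\end{align}

It remains to describe $U$, which is the cohomology of $\ad v$ on $E$. As $\bar\alpha_i\ne0$, the cohomology of $\ad v$ on $\ft+\C v$ is $\ft_i$. By (A1), it maps to zero in $DS_v\g$. The long exact sequence therefore gives
\begin{align}\label{U}
0\to DS_v\g\to U\to\ft_i\to0,
\end{align}
where the last map sends the class of an odd vector $u$ of weight $-\alpha_i$ to $[v,u]$. For $\lambda\in\ft^*$, let $w_\lambda\in\Pi E^\vee$ be the even generator of weight $-\alpha_i$ given by $u\mapsto\lambda([v,u])$. By (\ref{U}), the classes of the elements $\gamma w_\lambda$ generate a copy of $\C[\ft_i]$ of weight $0$, in which $\gamma w_\lambda$ corresponds to $\lambda|_{\ft_i}$. Moreover,
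$$\C[\gamma,\gamma^{-1}]\otimes S(\Pi U^\vee)\simeq\C[\ft_i]\otimes N_i.$$
Together with (\ref{kunneth}), this proves the first assertion. The second one follows because $\Omega_\lambda$ is the sum of $\pm\gamma w_\lambda$, which has order $1$, and terms of order $2$.
\end{proof}

\begin{coro}\label{cor-F}
(1) If $(N_i)_\nu=0$, then $F_i(\nu)$ is acyclic.

(2) If $(N_i)_\nu$ is spanned by one nonzero element of degree $l$, then
$$\sum_k\dim H^k(F_i(\nu))\,q^k=\frac{q^{l+i}}{(1-q^2)^{r-1}},$$
and every homogeneous polynomial in $\C[\ft]$ which is not divisible by $\bar\alpha_i$ acts injectively on $H(F_i(\nu))$.
\end{coro}

\begin{proof}
By Lemma \ref{lem-finite}, the filtration by order is finite in each degree, so its spectral sequence converges. The first page is given by Proposition \ref{prop-gr}, and (1) follows. In case (2), the first page lies in degrees of one parity, so the spectral sequence degenerates. This gives the Poincar\'e series. A homogeneous polynomial $p$ not divisible by $\bar\alpha_i$ has nonzero restriction to $\ft_i$. Hence it acts injectively on $\gr H(F_i(\nu))$, and therefore on $H(F_i(\nu))$.
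\end{proof}

As the main result of this section, we have:

\begin{theo}\label{thm-sphere}
Let $v_0,\dots,v_n$ be an admissible sequence in a weighted Lie superalgebra $\g$. Assume that $G_{n+1}(0)=0$, that $(N_i)_0=\C\cdot1$ for all $i$, and that $\bar\alpha_0,\dots,\bar\alpha_n$ are pairwise non-proportional. Then the characteristic map induces an isomorphism
$$\C[\ft]/(\bar\alpha_0\bar\alpha_1\cdots\bar\alpha_n)\simeq H(\g,\ft)_0.$$
Furthermore, $H^k(\g)_0$ is one-dimensional for $k=0,2n+1$ and is zero otherwise.
\end{theo}

\begin{proof}
Write $F_i=F_i(0)$ and $G_i=G_i(0)$. By Corollary \ref{cor-F}, $H(F_i)$ lies in degrees congruent to $i$ modulo $2$. We show by descending induction that the same is true of $H(G_i)$. This holds for $G_{n+1}=0$. If it holds for $G_{i+1}$, then the map $H(F_i)\to H(G_{i+1})$ is zero, and (\ref{ses}) gives exact sequences
\begin{align}\label{short}
0\to H^{k-1}(G_{i+1})\to H^k(G_i)\to H^k(F_i)\to0.
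\end{align}
This completes the induction. It also shows that the Poincar\'e series of $H(\g,\ft)_0=H(G_0)$ is
\begin{align}\label{series}
\sum_{i=0}^n\frac{q^{2i}}{(1-q^2)^{r-1}}=\frac{1-q^{2n+2}}{(1-q^2)^r}.
\end{align}

Let $p$ be a homogeneous element of the kernel of the characteristic map. Then $p$ annihilates the algebra $H(\g,\ft)_0$. By (\ref{short}), each $H(F_i)$ is, up to a shift of degree, a subquotient of this $\C[\ft]$-module. So $p$ annihilates $H(F_i)$, and by Corollary \ref{cor-F} it is divisible by $\bar\alpha_i$. As the $\bar\alpha_i$ are pairwise non-proportional, $p$ is divisible by $e=\bar\alpha_0\cdots\bar\alpha_n$.

Thus the image of the characteristic map has $\C[\ft]/(e)$ as a quotient. The Poincar\'e series of $\C[\ft]/(e)$ is equal to (\ref{series}). Consequently, the characteristic map is surjective with kernel $(e)$. The last assertion follows from Lemma \ref{lem-koszul}.
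\end{proof}

\section{Cohomology of $KO(n|n+1)$}

In this section, we apply Theorem \ref{thm-sphere} to the odd contact Lie superalgebra. We begin by recalling its realization by generating functions (see \cite{K1}, \cite{CK}).

Let $n\ge1$, and let
$$\mathcal O=\C[[x_1,\dots,x_n]]\otimes\Lambda(\xi_1,\dots,\xi_n,\tau),$$
where the $x_i$ are even and the $\xi_i$ and $\tau$ are odd. Denote by $|f|$ the parity of $f\in\mathcal O$, and set $\mathcal E=\sum_i(x_i\pa_{x_i}+\xi_i\pa_{\xi_i})$. The Lie superalgebra $KO(n|n+1)$ is the space $\Pi\mathcal O$ with the bracket
\begin{align*}
[f,g]={}&(2-\mathcal E)(f)\,\pa_\tau g+(-1)^{|f|}\pa_\tau f\,(2-\mathcal E)(g)\\
&-\sum_{i=1}^n\bigl(\pa_{x_i}f\,\pa_{\xi_i}g+(-1)^{|f|}\pa_{\xi_i}f\,\pa_{x_i}g\bigr).
\end{align*}
Thus $1$ and the $x_i$ are odd elements, while $\tau$ and the $\xi_i$ are even elements. We have
\begin{align}
\ad1&=2\pa_\tau,&\ad x_i&=x_i\pa_\tau-\pa_{\xi_i},\label{ad-odd}\\
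\ad\tau&=2\tau\pa_\tau+\mathcal E-2,&\ad(x_i\xi_i)&=x_i\pa_{x_i}-\xi_i\pa_{\xi_i}.\label{ad-even}
\end{align}

Let $\Gamma$ be the free abelian group on $\delta,\epsilon_1,\dots,\epsilon_n$. Give the variables $x_i$, $\xi_i$, $\tau$ the weights $\epsilon_i$, $\delta-\epsilon_i$, $\delta$, respectively. The weight of a monomial, as an element of $KO(n|n+1)$, is the sum of the weights of its factors minus $\delta$. The space of weight $0$ is
$$\ft=\Bigl\{h=b\tau+\sum_ib_ix_i\xi_i\ \Big|\ b,b_i\in\C\Bigr\}.$$
By (\ref{ad-even}), $KO(n|n+1)$ is a weighted Lie superalgebra with
\begin{align}\label{bar}
\bar\delta(h)=2b,\qquad\bar\epsilon_i(h)=b+b_i.
\end{align}
The \emph{principal grading} is given by the homomorphism $\rho:\Gamma\to\Z$ with $\rho(\delta)=2$ and $\rho(\epsilon_i)=1$. Set
\begin{align}\label{sequence}
v_0=1,\quad\alpha_0=-\delta,\qquad v_i=x_i,\quad\alpha_i=\epsilon_i-\delta\quad(1\le i\le n).
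\end{align}

The following lemma is stated so that it can be used again in Section 5:

\begin{lemm}\label{lem-common}
Let $\g$ be a subalgebra of $KO(n|n+1)$ which is the product of its weight spaces and contains the elements $1$, $x_i$, $\xi_i$, and $x_j\xi_i$ for $j\ne i$. Then the sequence (\ref{sequence}) satisfies (A2) and (A3), and $[v_i,v_i]=0$. Furthermore, $G_{n+1}(\nu)=0$ for every $\nu\in\Gamma_0$ with $\rho(\nu)\le1$.
\end{lemm}

\begin{proof}
By (\ref{ad-odd}), we have $[v_i,v_i]=0$, $[x_i,\xi_i]=-1$, and $[x_i,x_j\xi_i]=-x_j$. This gives (A2).

Choose real numbers $\frac9{10}<a_1<\cdots<a_n<\frac{11}{10}$, and define $\eta$ by $\eta(\delta)=-2$ and $\eta(\epsilon_i)=-a_i$. Then $\eta(\alpha_0)=2$ and $\eta(\alpha_i)=2-a_i>\frac9{10}$. Each variable has a weight on which $\eta$ is less than $-\frac9{10}$. So a monomial with $s\ge1$ factors, as an element of $KO(n|n+1)$, has a weight $\mu$ with $\eta(\mu)<2-\frac9{10}s$. Every even monomial other than $1,x_1,\dots,x_n$ has at least two factors. Now (A3) follows.

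The elements of $\g$ of negative principal degree are spanned by $1$, of degree $-2$, and by the $x_i$ and $\xi_i$, of degree $-1$. Consider a monomial in $G_{n+1}(\nu)$. The generators $\gamma_0,\dots,\gamma_n$ have negative exponents, so they contribute at least $n+2$ to $\rho(\nu)$. The generators dual to $\xi_1,\dots,\xi_n$ are odd, so they contribute at least $-n$. All other contributions are nonnegative. Hence $\rho(\nu)\ge2$.
\end{proof}

Our first main result is the following:

\begin{theo}\label{thm-KO}
Let $\g=KO(n|n+1)$ with $n\ge1$. Then $H^k(\g)$ is one-dimensional for $k=0,2n+1$ and is zero otherwise. Furthermore,
$$H(\g,\ft)\simeq\C[\bar\delta,\bar\epsilon_1,\dots,\bar\epsilon_n]\Big/\Bigl(\bar\delta\prod_{i=1}^n(\bar\epsilon_i-\bar\delta)\Bigr)$$
as a graded algebra, with generators of degree $2$.
\end{theo}

\begin{proof}
By (\ref{bar}), the forms $\bar\alpha_0,\dots,\bar\alpha_n$ are a basis of $\ft^*$, and $\Gamma_0=0$. By (\ref{Gamma0}), all the cohomology has weight $0$.

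In view of (\ref{ad-odd}), left multiplication by $\frac12\tau$ is a contracting homotopy for $\ad1$, and left multiplication by $-\xi_i$ is one for $\ad x_i$. So $DS_{v_i}\g=0$ for all $i$. Together with Lemma \ref{lem-common}, this shows that (\ref{sequence}) is admissible and that $G_{n+1}(0)=0$. Also $N_i=\C[\gamma_i,\gamma_i^{-1}]$, so that $(N_i)_0=\C\cdot1$. Now Theorem \ref{thm-sphere} applies.
\end{proof}

Recall that $KO(n|n+1)$ is the subalgebra of $W(n|n+1)=\operatorname{Der}\mathcal O$ which preserves an odd contact form up to a factor. Under this embedding, $h\in\ft$ becomes the vector field which multiplies each variable by the value of its weight at $h$.

\begin{coro}\label{cor-restriction}
The restriction map
$$H(W(n|n+1))\to H(KO(n|n+1))$$
is an isomorphism.
\end{coro}

\begin{proof}
Grade $W=W(n|n+1)$ by the multidegree in the $2n+1$ variables. Then $W$ is weighted with $\Gamma_0=0$, and its weight $0$ part $\ft'$ consists of the diagonal vector fields. We check that Theorem \ref{thm-sphere} applies to the sequence $\pa_\tau,\pa_{\xi_1},\dots,\pa_{\xi_n}$.

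For an odd variable $\zeta$, left multiplication by $\zeta$ is a contracting homotopy for $\ad\pa_\zeta$ on $W$. This gives (A1), (A2), and $(N_i)_0=\C\cdot1$. For (A3), give all the variables degrees close to $1$, with $\tau,\xi_1,\dots,\xi_n$ in strictly decreasing order, and let $\eta$ be minus the resulting degree. If all the variables are given degree $1$, then the weight of a monomial in $G_{n+1}$ has degree at least $(n+1)-n=1$. So $G_{n+1}(0)=0$.

Thus $H(W)$ is spanned by $1$ and a class $\psi'-c'(\Omega)$ as in Remark \ref{rem-generator}, where the polynomial $e'$ is the product of the weights of $\pa_\tau,\pa_{\xi_1},\dots,\pa_{\xi_n}$. This recovers a case of \cite{AF}. A form $\lambda\in\ft'^*$ is a $\ft$-invariant $1$-cochain, so its restriction to $KO(n|n+1)$ is the $1$-cochain $\lambda|_\ft$. Cochains relative to $\ft'$ restrict to cochains relative to $\ft$, and $e'|_\ft=\bar\alpha_0\cdots\bar\alpha_n$. Hence $\psi'-c'(\Omega)$ restricts to a cocycle of the form $\psi-c(\Omega)$, whose class is nonzero by Remark \ref{rem-generator}.
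\end{proof}

\section{Cohomology of $SKO(n|n+1;\beta)$}

In this section, we assume that
$$n\ge2,\qquad\beta\in\C,\qquad n\beta\notin\Z.$$
Set
$$\Delta=\sum_{i=1}^n\pa_{x_i}\pa_{\xi_i},\qquad\operatorname{div}_\beta=\Delta+(\mathcal E-n\beta)\pa_\tau.$$
The kernel of $\operatorname{div}_\beta$ is a subalgebra of $KO(n|n+1)$, and it is simple unless $\beta=1$ or $\beta=\frac{n-2}n$ (see \cite{K2}, \cite{CK}). Both values are excluded by our assumption. We denote this subalgebra by $\g=SKO(n|n+1;\beta)$.

The operator $\operatorname{div}_\beta$ is homogeneous of weight $-\delta$, so $\g$ satisfies the hypotheses of Lemma \ref{lem-common}. Its weight $0$ part is
$$\ft_\beta=\Bigl\{b\tau+\sum_ib_ix_i\xi_i\ \Big|\ \sum_ib_i=n\beta b\Bigr\}.$$
From now on, a bar denotes restriction to $\ft_\beta$. By (\ref{bar}),
\begin{align}\label{Gamma0-beta}
\Gamma_0=\Bigl\{\nu_j\ \Big|\ j\in\Z,\ \tfrac12jn(1+\beta)\in\Z\Bigr\},\quad
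\nu_j=\tfrac12jn(1+\beta)\,\delta-j\sum_{i=1}^n\epsilon_i.
\end{align}
Note that $\rho(\nu_j)=jn\beta$. Up to a scalar, the only linear relation among $\bar\alpha_0,\dots,\bar\alpha_n$ is
$$\bar\alpha_1+\cdots+\bar\alpha_n=\tfrac12n(1-\beta)\,\bar\alpha_0.$$
As $\beta\ne1$, this relation involves all $n+1\ge3$ forms. Hence they are nonzero and pairwise non-proportional.

\begin{lemm}\label{lem-DS}
We have $DS_{v_i}\g=0$ for $1\le i\le n$. The space $DS_{v_0}\g$ is spanned by the nonzero class of $\xi_1\cdots\xi_n$, which has weight
$$\omega=(n-1)\delta-\sum_{i=1}^n\epsilon_i.$$
\end{lemm}

\begin{proof}
Let $P=\C[[x_1,\dots,x_n]]\otimes\Lambda(\xi_1,\dots,\xi_n)$. For $f_0,f_1\in P$, we have
$$\operatorname{div}_\beta(f_0+\tau f_1)=\Delta f_0+(\mathcal E-n\beta)f_1-\tau\Delta f_1.$$
The operator $\mathcal E-n\beta$ is invertible on $P$. So $f_0+\tau f_1$ lies in $\g$ if and only if
\begin{align}\label{f1}
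f_1=-(\mathcal E-n\beta)^{-1}\Delta f_0.
\end{align}
Indeed, (\ref{f1}) implies $\Delta f_1=0$, since $\Delta^2=0$ and $\Delta$ is homogeneous for $\mathcal E$. We identify $\g$ with $P$ by $f_0+\tau f_1\mapsto f_0$.

By (\ref{ad-odd}) and (\ref{f1}), $\ad1$ becomes $-2(\mathcal E-n\beta)^{-1}\Delta$. This operator has the same kernel and image as $\Delta$. Contraction of polyvector fields with the standard volume form identifies $(P,\Delta)$, up to signs, with the formal de Rham complex in $n$ variables, and $\xi_1\cdots\xi_n$ corresponds to a constant function. The Poincar\'e lemma gives the assertion on $DS_{v_0}\g$.

For $i\ge1$, the operator $\ad x_i$ becomes
$$D=-\pa_{\xi_i}-x_i(\mathcal E-n\beta)^{-1}\Delta.$$
Write $P=P'\oplus\xi_iP'$, where $P'$ consists of the elements not involving $\xi_i$. The terms $\pa_{x_j}\pa_{\xi_j}$ of $\Delta$ with $j\ne i$ preserve both summands. Let $u\in P'$ be a monomial of total degree $s$, and of degree $t$ in $x_i$. Then the $P'$-component of $D(\xi_iu)$ is
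$$-u-\frac{t}{s-1-n\beta}\,u=-\frac{s+t-1-n\beta}{s-1-n\beta}\,u.$$
The coefficient is nonzero because $n\beta\notin\Z$. So the component $\xi_iP'\to P'$ of $D$ is bijective. Any cycle of $D$ can therefore be moved into $\xi_iP'$ by subtracting a boundary, and a cycle in $\xi_iP'$ is zero. Thus $DS_{v_i}\g=0$.
\end{proof}

\begin{theo}\label{thm-weights}
Let $\g=SKO(n|n+1;\beta)$ with $n\ge2$ and $n\beta\notin\Z$.

(1) The characteristic map induces an isomorphism
$$\C[\ft_\beta]/(\bar\alpha_0\cdots\bar\alpha_n)\simeq H(\g,\ft_\beta)_0.$$
The space $H^k(\g)_0$ is one-dimensional for $k=0,2n+1$ and is zero otherwise.

(2) Let $\nu\in\Gamma$ with $\nu\ne0$ and $\rho(\nu)\le1$. Then $H(\g)_\nu=0$, unless $n$ is even, $\beta$ is a negative rational number, and $\nu=\nu_j$ for a positive integer $j$ with $jn\beta\in2\Z$. In this case, $H^k(\g)_\nu$ is one-dimensional for
$$k=\tfrac12jn(1-\beta)\quad\text{and}\quad k=\tfrac12jn(1-\beta)+1,$$
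and is zero otherwise.
\end{theo}

\begin{proof}
As $\omega\ne0$, Lemmas \ref{lem-common} and \ref{lem-DS} show that (\ref{sequence}) is admissible. We have $N_i=\C[\gamma_i,\gamma_i^{-1}]$ for $i\ge1$. The algebra $N_0$ is generated by $\gamma_0^{\pm1}$ and by one element $y$ of degree $1$ and weight $\omega$, which has the parity of $n$. Since $\omega$ and $\alpha_0$ are linearly independent in $\Gamma$, we get $(N_i)_0=\C\cdot1$ for all $i$. So (1) follows from Theorem \ref{thm-sphere}.

For (2), we may assume $\nu\in\Gamma_0$ by (\ref{Gamma0}). Thus $\nu=\nu_j$ with $j\ne0$. As $\bar\alpha_i\ne0$ and $\bar\nu=0$, the weight $\nu$ is not a multiple of $\alpha_i$. Hence $F_i(\nu)$ is acyclic for $i\ge1$, by Corollary \ref{cor-F}. Also $G_{n+1}(\nu)=0$ by Lemma \ref{lem-common}. Now (\ref{ses}) shows that $G_1(\nu)$ is acyclic, so that
$$H(\g,\ft_\beta)_\nu\simeq H(F_0(\nu))$$
as a $\C[\ft_\beta]$-module.

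Comparing the coefficients of $\epsilon_1$ and of $\delta$, we see that the only possible monomial of weight $\nu_j$ in $N_0$ is
$$y^j\gamma_0^m,\qquad m=j(n-1)-\tfrac12jn(1+\beta).$$
If $n$ is odd, then $y^2=0$. So this monomial requires $j=1$, which is incompatible with (\ref{Gamma0-beta}) because $n\beta\notin\Z$. If $n$ is even, the monomial exists exactly when $j>0$. In that case, (\ref{Gamma0-beta}) says that $\rho(\nu)=jn\beta$ is an even integer. It is nonzero, so $\rho(\nu)\le1$ means that $\beta<0$.

When the monomial does not exist, Corollary \ref{cor-F} and Lemma \ref{lem-koszul} give $H(\g)_\nu=0$. When it exists, its degree is $l=j+m=\frac12jn(1-\beta)$. Complete $\bar\alpha_0$ to a basis of $\ft_\beta^*$ by forms $\lambda_1,\dots,\lambda_{r-1}$. By Corollary \ref{cor-F}, every nonzero homogeneous element of $\C[\lambda_1,\dots,\lambda_{r-1}]$ acts injectively on $H(F_0(\nu))$, and the Poincar\'e series of this module is $q^l/(1-q^2)^{r-1}$. So it is free over $\C[\lambda_1,\dots,\lambda_{r-1}]$ on one generator of degree $l$. Lemma \ref{lem-koszul} (2) completes the proof.
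\end{proof}

We now obtain our second main result:

\begin{theo}\label{thm-SKO}
Let $n\ge2$ and $\beta\in\C\setminus\Q$. Then $H^k(SKO(n|n+1;\beta))$ is one-dimensional for $k=0,2n+1$ and is zero otherwise. Furthermore, the restriction map from $H(KO(n|n+1))$ is an isomorphism.
\end{theo}

\begin{proof}
By (\ref{Gamma0-beta}), we have $\Gamma_0=0$. So the first assertion follows from (\ref{Gamma0}) and Theorem \ref{thm-weights} (1). The cocycle $\psi-c(\Omega)$ of Remark \ref{rem-generator} for $KO(n|n+1)$ restricts to a cocycle of the same form for $SKO(n|n+1;\beta)$, and this gives the second assertion.
\end{proof}

For rational values of the parameter, we have:

\begin{coro}\label{cor-rational}
Let $\g=SKO(n|n+1;\beta)$ with $n\ge2$, where $\beta=a/b$ for coprime integers $a$ and $b$, and $n\beta\notin\Z$.

(1) The formula (\ref{main}) holds in all degrees $k$ with $2nk<|a+b|$.

(2) If $n$ is even and $\beta<0$, then $H^k(\g)\ne0$ for infinitely many $k$.
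\end{coro}

\begin{proof}
Let $\nu_j\in\Gamma_0$ with $j\ne0$. The coefficient of $\delta$ in $\nu_j$ is the integer $jn(a+b)/(2b)$. As $b$ is prime to $a+b$, it divides $jn$, so this coefficient has absolute value at least $\frac12|a+b|$. On the other hand, the coefficient of $\delta$ in any weight of $\g$ lies between $-1$ and $n$. In the weight of a $k$-cochain, it therefore has absolute value at most $nk$. Thus $H^k(\g)=H^k(\g)_0$ when $2nk<|a+b|$, and (1) follows from Theorem \ref{thm-weights} (1). Assertion (2) follows from Theorem \ref{thm-weights} (2), by letting $j$ run through the positive multiples of $|b|$.
\end{proof}

\begin{remark}
{\em For rational $\beta$, there are weights $\nu\in\Gamma_0$ with $\rho(\nu)\ge2$. For these, Lemma \ref{lem-common} gives no information on $G_{n+1}(\nu)$. Their contribution to the cohomology is not determined here, and the case $n\beta\in\Z$ is not treated.}
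\end{remark}

\end{document}
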